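\documentclass[prd,aps,eqsecnum,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath}
\def\SU{\mbox{SU}}
\def\SO{\mbox{SO}}
\def\MS{$\overline{\rm MS}$}
\def\Real{{\rm Re}\,}
\def\Imag{{\rm Im}\,}

\begin{document}

\begin{center}
{\large\bf Three-loop anomalous dimension of\\[2mm]
top-partner hyperbaryons of mixed chirality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
In gauge theories of partial compositeness, the top mass depends on the scaling dimension of a three-fermion operator. We obtain the three-loop anomalous dimension of the spin-$\frac12$ operators that contain fermions of both chiralities, for any gauge group and any three representations. It is a polynomial in quadratic Casimirs. At an infrared fixed point it gives a scheme-independent, third-order relation between the top-partner and mass anomalous dimensions. We evaluate this relation for the $\SU(4)$ and $\SO(d)$ models of Ferretti and Karateev.
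\end{quotation}

\section{Introduction}

A composite Higgs can give mass to the top quark if the top couples linearly to a fermionic operator $B$ of the new strong interaction, hypercolor \cite{Kaplan}. In the models of Ferretti and Karateev \cite{FK}, $B$ is a hyperbaryon, made of three fermions in two different representations. Its coupling to the top is generated at a high scale and is power suppressed. To undo the suppression, the dimension of $B$ must stay near $5/2$ over a long range of scales.

We write $a=g^2/16\pi^2$ for the \MS\ coupling, and define
\begin{equation}
\mu\frac{da}{d\mu}=-2(b_1a^2+b_2a^3+\cdots),\qquad
\Delta_B=\frac92-\gamma_B,\qquad
\gamma_B=\gamma_1a+\gamma_2a^2+\gamma_3a^3+\cdots .
\end{equation}
A positive $\gamma_B$ enhances the coupling to the top. The matter content enters through
\begin{equation}
T_f=\sum_rN_f(r)T(r),\qquad U_f=\sum_rN_f(r)T(r)C_2(r),
\end{equation}
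where $N_f(r)$ counts Dirac fermions. Thus $b_1=\frac{11}3C_A-\frac43T_f$, with $C_A$ the adjoint Casimir.

DeGrand and Shamir calculated $\gamma_1$ in the $\SU(4)$ and $\SO(d)$ models \cite{DS}. Buarque Franzosi and Ferretti extended it to arbitrary representations \cite{BFF}. The two-loop poles of four-fermion operators are now known in a general gauge theory \cite{ADMPV}. They cover the product of $B$ with a neutral fermion, so we do not regard $\gamma_2$ as new. Three triplets of $\SU(3)$ have been treated at two \cite{PS,KM}, three \cite{G3} and four loops \cite{G4}, with applications to fixed points in Ref.~\cite{fixed}. These calculations have purely numerical color factors and cannot be carried over to another group. To our knowledge, $\gamma_3$ is not known for any hyperbaryon of the models of Ref.~\cite{FK}.

In this paper we determine $\gamma_3$ for all spin-$\frac12$ hyperbaryons of mixed chirality. This class contains the operators with the largest $\gamma_1$ in the $\SU(4)$ model of Ref.~\cite{DS}, and a top partner in each of its $\SO(d)$ models. We first reduce the problem to ten group-independent numbers. We then fix them by combining published results for other operators with two abelian three-loop integrals, which we evaluate in closed form.

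Section~\ref{gen} states and derives the general formula. Sections~\ref{su4} and~\ref{sod} apply it to the models, and Sec.~\ref{disc} discusses its scope. The group theory and the integrals are in the appendices, as is the two-loop result for the remaining hyperbaryons of Ref.~\cite{DS}.

\section{\label{gen}Results for a general hypercolor group}

\subsection{The operator and its anomalous dimension}

Consider a massless vector-like gauge theory, and a gauge singlet
\begin{equation}
B_{\dot\alpha}=I_{ABC}\,\big(\psi_1^{A\,T}\epsilon\,\psi_2^B\big)\,\psi^C_{3\dot\alpha}\ .
\label{B}
\end{equation}
Here $I$ is any invariant tensor. The Weyl fields $\psi_1$ and $\psi_2$ have the same chirality and form a spin singlet, while $\psi_3$ has the opposite chirality. We assume that $\psi_3$ is not the conjugate of $\psi_1$ or $\psi_2$, as is the case for the top partners of Ref.~\cite{DS}. Then no two fields of $B$ can be contracted, and every graph has three open fermion lines.

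Let $T_i^a$ and $C_i$ be the generators and Casimir of line $i$. On a singlet,
\begin{equation}
\begin{split}
z&\equiv-T_1\cdot T_2=\tfrac12(C_1+C_2-C_3),\\
u&\equiv-T_1\cdot T_3=\tfrac12(C_1+C_3-C_2),\\
v&\equiv-T_2\cdot T_3=\tfrac12(C_2+C_3-C_1).
\end{split}
\end{equation}
We also need the \MS\ mass anomalous dimension of a fermion with Casimir $C$, normalized so that $\bar\psi\psi$ has dimension $3-\gamma_m$. It is \cite{CZ}
\begin{align}
\gamma_m(C)={}&6Ca+\Big[3C^2+\frac{97}3C_AC-\frac{20}3T_fC\Big]a^2
+\Big[129C^3-\frac{129}2C_AC^2-2T_fC^2\Big]a^3\nonumber\\
&+C\Big[\frac{11413}{54}C_A^2-\Big(\frac{1112}{27}+96\zeta_3\Big)C_AT_f
-(90-96\zeta_3)U_f-\frac{280}{27}T_f^2\Big]a^3 .
\label{gm}
\end{align}

Our main result is that, for a suitable normalization of $B$,
\begin{equation}
\boxed{\ \gamma_B=\gamma_m(z)-9Q\,a^2
+\Big[\frac{63}2\,S+36\,zuv-6C_A\big(7z(u+v)-uv\big)\Big]a^3+O(a^4)\ }
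\label{main}
\end{equation}
where
\begin{equation}
Q=z(u+v)-uv,\qquad S=z^2(u+v)+z(u^2+v^2)-uv(u+v).
\end{equation}
The leading term, $\gamma_1=6z$, agrees with Refs.~\cite{DS,BFF}.

A change of normalization by a factor $1+\kappa_1a+\kappa_2a^2$ shifts the anomalous dimension by
\begin{equation}
\delta\gamma_B=2\kappa_1(b_1a^2+b_2a^3)+2b_1(2\kappa_2-\kappa_1^2)a^3 .
\label{scheme}
\end{equation}
Thus the terms proportional to $b_1$ in $\gamma_2$ and $\gamma_3$ are a convention. They are in one-to-one correspondence with $\kappa_1$ and $\kappa_2$. Equation~(\ref{main}) adopts the convention that all dependence on the matter content is in $\gamma_m(z)$.

\subsection{Reduction to ten numbers}

Begin with minimal subtraction for the operator with open spinor indices \cite{KM}. Each graph then contributes its color factor times a number that does not depend on the group. Appendix~\ref{color} shows that, through three loops, every color factor is a sum of products of the following blocks:
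\begin{itemize}
\item at order $a$: $z$, $u$ and $v$;
\item at order $a^2$: one of these times $C_A$ or $T_f$;
\item at order $a^3$: one of these times $C_A^2$, $C_AT_f$, $T_f^2$ or $U_f$, and the single new invariant
\begin{equation}
H=\tfrac12f^{abe}f^{cde}\{T_1^a,T_1^c\}\,T_2^bT_3^d .
\label{H}
\end{equation}
\end{itemize}
The same statement holds for a product of gauge groups, with the same numerical coefficients. Each block is then summed over the factors, weighted by their couplings. For example, $az\to\sum_sa_sz_s$, and $a^2[C_Az]\to\sum_sa_s^2C_{A,s}z_s$. We use square brackets to show which quantities form one block. This extension lets us separate the coefficients.

If $\psi_3$ is neutral, then $u=v=H=0$, and $B$ is a scalar bilinear times a free field. If $\psi_2$ is neutral, then $z=v=H=0$, and $B$ is a conserved current times a free field. The same holds for neutral $\psi_1$. We multiply $B$ by three finite factors, depending on $z$, $u$ and $v$ respectively, so that these limits give $\gamma_m(z)$, $0$ and $0$.

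Next we trade $T_f$ for $b_1$. Using the symmetry $1\leftrightarrow2$, the most general form is
\begin{align}
\gamma_B={}&\gamma_m(z)+a^2\big\{c_1z(u+v)+c_2uv\big\}\nonumber\\
&+a^3\big\{c_3z^2(u+v)+c_4z(u^2+v^2)+c_5uv(u+v)+c_6zuv\nonumber\\
&\qquad+c_7[C_Az](u+v)+c_8z[C_A(u+v)]+c_9\big([C_Au]v+u[C_Av]\big)+c_{10}H\big\}\nonumber\\
&+O(b_1a^3).
\label{ansatz}
\end{align}
For a simple group the last term can be removed by a choice of $\kappa_2$. It is therefore enough to find $c_1,\dots,c_{10}$ at $b_1=0$.

In the next two subsections the gauge group is $G\times{\rm U}(1)$, and we work to first order in the abelian coupling $a_e$. Closed loops are taken to be neutral under U(1), which does not affect the $c_i$. A factor $1+a_e(\kappa+\kappa'a)$ changes $\gamma_B$ only by $O(b_1a_ea^2)$ and $O(a_ea^3)$. At $b_1=0$ we may thus compare the $a_ea$ and $a_ea^2$ terms between different schemes.

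\subsection{\label{sir}Hypercolor acting on $\psi_1$ and $\psi_3$}

Let $\psi_2$ be neutral under $G$. After a Fierz transformation, $B$ times a neutral fermion is the semileptonic operator $(\bar u_L\gamma_\mu d_L)(\bar e_L\gamma_\mu\nu_L)$. Lines $1,2,3$ are $\bar u,\bar e,d$. With quark charges $Q_u$ and $Q_d=Q_u-1$, the photon contributes $a_eQ_u$ to $az$ and $-a_eQ_d$ to $av$.

The $O(a_e)$ ultraviolet logarithm of this operator is known from current algebra \cite{Sirlin}. The part independent of $Q_u+Q_d$ receives no strong correction. The part proportional to $Q_u+Q_d$ is multiplied by the coefficient function of the polarized Bjorken sum rule. The derivation uses flavor Ward identities and the operator product expansion, and holds for any $G$. When $a$ does not run, it gives
\begin{equation}
\gamma_B=3a_e\big[1+(Q_u+Q_d)\,C_{\rm Bj}\big].
\label{sirlin}
\end{equation}
For quarks with Casimir $C$, which here equals $u$, one has \cite{BCK}
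\begin{equation}
C_{\rm Bj}=1-3Ca+\Big(\frac{21}2C^2-23C_AC+8T_fC\Big)a^2 .
\end{equation}
At $b_1=0$ the last bracket is $\frac{21}2C^2-C_AC$. Comparison with Eq.~(\ref{ansatz}) yields
\begin{equation}
c_1=-9,\quad c_2=9,\quad c_4=\frac{63}2,\quad c_5=-\frac{63}2,\quad c_8=-3,\quad c_9=3 .
\label{first}
\end{equation}

A direct three-loop calculation for physical quarks provides a check \cite{GMJ}. It gives the $a_ea^2$ coefficient of $\gamma_B$ as $33-10N_f/9$, up to a scheme-dependent multiple of $b_1$. At $N_f=33/2$ this is $44/3$, and so is Eq.~(\ref{sirlin}).

\subsection{\label{yuk}Hypercolor acting on $\psi_1$ and $\psi_2$}

Now let $\psi_3$ be neutral under $G$. We compare $B$ with the Yukawa operator $Y=(\psi_1^T\epsilon\psi_2)\phi$, where the scalar $\phi$ has the same charges as $\psi_3$. Use a four-dimensional Landau-gauge photon with a momentum cutoff, and give line 3 zero external momentum. There are three kinds of $O(a_e)$ graphs.
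\begin{itemize}
\item The photon does not touch line 3. These graphs are the same for $B$ and $Y$.
\item Both ends of the photon lie on line 3. This self-energy factorizes and does not depend on $a$.
\item The photon connects line 3 to the rest of the graph. For $\phi$ the vertex is proportional to the photon momentum, so the graph vanishes. For $\psi_3$ the line gives a traceless spin matrix. Lorentz invariance requires the divergence to be proportional to the unit matrix on this line, so it vanishes too.
\end{itemize}
Hence $\gamma_B-\gamma_Y$ is independent of $a$ at this order. Here $-\gamma_Y$ is the pure gauge part of $d\ln y/d\ln\mu$, for a Yukawa coupling $y$.

The color analysis applies to $Y$ as well. In terms of
\begin{equation}
s=\tfrac12(C_1+C_2)=z+\tfrac12(u+v),\qquad C_3=u+v,\qquad \delta=C_1-C_2=u-v,
\end{equation}
it reads
\begin{align}
-\gamma_Y={}&-\gamma_m(s)+k_0\,sC_3\,a^2\nonumber\\
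&+a^3\big\{k_1s^2C_3+k_2[C_As]C_3+k_3[T_fs]C_3+k_4sC_3^2+k_5s\delta^2\big\}+\cdots .
\label{gY}
\end{align}
The omitted terms have no factor of $s$, or contain $[C_AC_3]$, $[T_fC_3]$ or a closed scalar loop. None of them enters below.

We obtain the $k_i$ from the Standard Model. Let $a_s,a_2,a_Y$ be $g_s^2,g^2,g'^2$ divided by $16\pi^2$, and let $n_G$ be the number of generations. Reference~\cite{BPV}, with the bottom coupling in its ancillary files, gives
\begin{align}
\frac{d\ln y_t}{d\ln\mu}&\supset9a_2a_s+\Big(\frac{531}4+38n_G-48\zeta_3n_G\Big)a_2a_s^2-\frac{107}4a_Ya_2a_s ,\nonumber\\
\frac{d\ln y_b}{d\ln\mu}&\supset-\frac{51}4a_Ya_2a_s .
\end{align}
The values of $(s,C_3,\delta)$ are $(\frac43,0,0)$ for color and $(\frac38,\frac34,\frac34)$ for $\SU(2)$. For hypercharge they are $(\frac{17}{72},\frac14,-\frac5{12})$ for the top and $(\frac5{72},\frac14,-\frac1{12})$ for the bottom.

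The two-loop term gives $9=-3+k_0$, so $k_0=12$. For color, $T_f=n_G$, and the $\SU(2)$ Casimir contributes $3n_G/8$ to $U_f$. The $a_2a_s^2$ term of $-\gamma_m(s)$ is then $-\frac{645}4+(46-48\zeta_3)n_G$. Subtracting it, we find
\begin{equation}
\frac{16}9k_1+4k_2=392,\qquad k_3=-8 .
\end{equation}
The two $a_Ya_2a_s$ terms give
\begin{equation}
52k_1+36k_4-60k_5=4653,\qquad 28k_1+36k_4-12k_5=1017 .
\end{equation}
One more equation is needed. Appendix~\ref{tri} shows that the coefficient of $zuv\,a^3$ in $\gamma_Y$ is $72$. By Eq.~(\ref{gY}), this means
\begin{equation}
\frac{387}2-2(k_1+k_4-k_5)=72 .
\end{equation}
The solution is $k_1=162$, $k_2=26$, $k_4=-96$ and $k_5=21/4$.

Finally, we expand Eq.~(\ref{gY}) to first order in $u$ and $v$. At $b_1=0$ the term $[C_As]s$ of $\gamma_m(s)$ has coefficient $-70$, and $k_2+\frac{11}4k_3=4$. Therefore
\begin{equation}
c_1=3-k_0=-9,\qquad c_3=\frac{387}2-k_1=\frac{63}2,\qquad c_7=-35-4=-39 .
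\label{second}
\end{equation}
The value of $c_1$ agrees with Eq.~(\ref{first}).

\subsection{The last two coefficients}

The term $zuv$ is present in an abelian theory. We calculate it in App.~\ref{tri}, and find
\begin{equation}
c_6=36 .
\label{c6}
\end{equation}

To fix $c_{10}$ we use three triplets of $\SU(3)$, for which $z=u=v=2/3$ and $H=1/2$. In our conventions, Gracey's result for the mixed-chirality proton operator is \cite{G3}
\begin{equation}
\gamma_B=4a+\Big(18+\frac49N_f\Big)a^2
-\frac{260N_f^2+(4320\zeta_3-4572)N_f+24399}{81}\,a^3 .
\label{gracey}
\end{equation}
Equations~(\ref{ansatz}) and~(\ref{first}) give $\gamma_2=62-20N_f/9$. The difference from Eq.~(\ref{gracey}) is $4b_1$, as Eq.~(\ref{scheme}) allows. At $N_f=33/2$, where $b_1=0$ and $b_2=-107$, we must then add $4b_2$ to the three-loop term of Eq.~(\ref{gracey}). This gives
\begin{equation}
\gamma_3=-\frac{2194}9-880\zeta_3-428=-\frac{6046}9-880\zeta_3 .
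\end{equation}
At the same point Eq.~(\ref{ansatz}) gives
\begin{equation}
\gamma_3=\Big(-\frac{5374}9-880\zeta_3\Big)+\frac{88}3-104+\frac{c_{10}}2
=-\frac{6046}9-880\zeta_3+\frac{c_{10}}2 .
\end{equation}
The three contributions come from $\gamma_m(z)$, from $c_3,\dots,c_6$, and from $c_7,c_8,c_9$. We conclude that
\begin{equation}
c_{10}=0 .
\end{equation}
Together with Eqs.~(\ref{first}), (\ref{second}) and~(\ref{c6}), this establishes Eq.~(\ref{main}).

\subsection{Infrared fixed point}

At a Banks--Zaks fixed point \cite{BZ}, $b_1=O(a)$, and both $\gamma_B$ and $\gamma_m$ are physical. We can eliminate the coupling between them. Let $6C\tilde a$ be the part of Eq.~(\ref{gm}) linear in $C$, so that $\tilde a=a+\frac73C_Aa^2+O(a^3)$. Then, up to fourth-order terms,
\begin{align}
\gamma_m(C)&=6C\tilde a+3C^2\tilde a^2+(129C^3-84C_AC^2)\tilde a^3,\\
\gamma_B&=\gamma_m(z)-9Q\tilde a^2+\Big[\frac{63}2S+36(z-C_A)uv\Big]\tilde a^3 .
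\end{align}
Choose any fermion of the theory, with Casimir $C$, and set $x=\gamma_m(C)/6C$. Inverting gives $\tilde a=x-\frac12Cx^2+(14C_AC-21C^2)x^3$, and so
\begin{align}
\gamma_B={}&6z\,x+\big[3z(z-C)-9Q\big]x^2\nonumber\\
&+\Big[129z^3-3z^2C-126zC^2+9CQ+\frac{63}2S\nonumber\\
&\qquad+84C_Az(C-z)+36(z-C_A)uv\Big]x^3+O(x^4).
\label{fp}
\end{align}
This relation is independent of the scheme. Through third order it is also independent of which fermions are added to make the theory conformal.

\section{\label{su4}Results for the SU(4) model}

The hyperbaryons contain one sextet $\chi$, with $C=5/2$, and two fundamentals $\psi$, with $C=15/8$. In the notation of Ref.~\cite{DS}, two kinds have mixed chirality.

In $B_L$ and $B'_R$ the two fundamentals form the spin singlet, so $z=5/8$ and $u=v=5/4$. In $B^{mix}_{L,R}$ the fundamentals have opposite chiralities. A Fierz transformation brings this operator to the form~(\ref{B}), with the sextet in the spin singlet, so $z=v=5/4$ and $u=5/8$. Equation~(\ref{main}) gives
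\begin{align}
\gamma(B_L)&=\gamma_m(5/8)-\frac{56475}{256}a^3,\\
\gamma(B^{mix})&=\gamma_m(5/4)-\frac{225}{16}a^2-\frac{13875}{64}a^3 .
\end{align}
The one-loop coefficients are $15/4$ and $15/2$, as found in Ref.~\cite{DS}.

Let $\gamma_6$ and $\gamma_4$ be the sextet and fundamental mass anomalous dimensions at a fixed point. Through third order, Eq.~(\ref{fp}) becomes
\begin{align}
\gamma(B_L)&=\frac14\gamma_6-\frac1{64}\gamma_6^2-\frac{661}{7680}\gamma_6^3,\\
\gamma(B^{mix})&=\frac12\gamma_6-\frac1{12}\gamma_6^2-\frac{59}{1440}\gamma_6^3,\label{mix6}\\
\gamma(B^{mix})&=\frac23\gamma_4-\frac7{54}\gamma_4^2+\frac{41}{2430}\gamma_4^3 .\label{mix4}
\end{align}
The operators $B_R$ and $B'_L$ have a single chirality. They are degenerate with $B_L$ at one loop but not at two. Appendix~\ref{same} gives $\gamma(B_R)=\gamma(B_L)-\gamma_6^2/10+O(\gamma_6^3)$.

\section{\label{sod}Results for SO$(d)$ models}

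Here a hyperbaryon contains one vector and two spinors. In the normalization of Ref.~\cite{DS}, their Casimirs are $d-1$ and $d(d-1)/8$, and $C_A=2(d-2)$. What follows holds for even and odd $d$, and for the flipped models, whenever the operator exists.

For the Dirac structure $P_1\otimes P_2$ with $P_1\ne P_2$, we have $z=(d-1)(d-4)/8$ and $u=v=(d-1)/2$. Then
\begin{equation}
\gamma_B=\gamma_m(z)-9u(2z-u)a^2
+\big[63u(z^2+zu-u^2)+36zu^2-6C_Au(14z-u)\big]a^3 .
\end{equation}
The structure $P_1\gamma_\mu\otimes P_2\gamma_\mu$ occurs in every model. It has $z=v=(d-1)/2$ and $u=(d-1)(d-4)/8$, and
\begin{equation}
\gamma_B=\gamma_m(z)-9z^2a^2+\big[63z^3+36z^2u-6C_Az(7z+6u)\big]a^3 .
\end{equation}
The one-loop terms, $3(d-1)(d/4-1)$ and $3(d-1)$, are those of Ref.~\cite{DS}.

At a fixed point, the second operator obeys
\begin{equation}
\gamma_B=\frac12\gamma_V-\frac1{12}\gamma_V^2
-\frac{9d^2-69d+208}{576\,(d-1)}\,\gamma_V^3+O(\gamma_V^4),
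\label{sofp}
\end{equation}
where $\gamma_V$ is the mass anomalous dimension of the vector. For $d=6$ this is Eq.~(\ref{mix6}), and $d=5$ covers the Sp(4) models. The quadratic in the numerator has no real root. Both corrections therefore lower $\gamma_B$, for every $d$.

\section{\label{disc}Discussion}

Equations~(\ref{main}) and~(\ref{fp}) carry the mixed-chirality results of Refs.~\cite{DS,BFF} from one loop to three, for an arbitrary gauge group. The invariant $H$ is allowed by group theory but does not appear. We did not impose this. It followed from an exact cancellation among independent inputs, which is good evidence that they have been combined correctly. We have no structural explanation for it.

The higher orders do not help partial compositeness. A lattice study of the $\SU(4)$ theory with four Dirac fermions in each representation finds a fixed point with $\gamma_6\simeq1.0$ and $\gamma_4\simeq0.75$ \cite{lat}. Its top-partner anomalous dimensions do not exceed $0.5$. With these inputs, the successive truncations of Eq.~(\ref{mix6}) are $0.50$, $0.42$ and $0.38$. Those of Eq.~(\ref{mix4}) are $0.50$, $0.43$ and $0.43$. These are estimates from a truncated series, not bounds, but they are far below the required $\gamma_B\approx2$.

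Two things have not been done here. First, for operators whose three fermions have the same chirality we have only the two-loop result of App.~\ref{same}. Their three-loop term involves tensor bilinears, for which the inputs of Secs.~\ref{sir} and~\ref{yuk} are not sufficient. Second, we have not calculated the finite factor that converts our normalization of $B$ to a particular minimal-subtraction scheme for a general group. It would be needed for two-loop matching. It has no effect on scaling dimensions.

\appendix

\section{\label{color}Color factors}

The reduction below is the one familiar from non-abelian exponentiation, and $H$ also occurs in the three-loop soft anomalous dimension \cite{webs}.

A color factor is a network of structure constants and closed loops, attached to the three lines by generators. Call it connected if it remains connected when the lines are deleted. Exchanging two neighboring generators on a line produces a commutator, which joins their components. By induction on the number of components, every color factor is a sum of products of connected factors that act one after another.

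Each connected factor is invariant, so it maps singlets to singlets. On a singlet we can eliminate line 3 by $T_3=-T_1-T_2$. This preserves connectedness. A connected factor with $m$ legs and $\ell$ loops is of order $a^{m-1+\ell}$, which leaves three cases.

For $m=2$, the factor is $T_i\cdot T_j$ times a gluon self-energy color factor with at most two loops. These are the blocks listed in Sec.~\ref{gen} other than $H$.

For $m=3$, the network is $f^{abc}$ times $1$, $C_A$ or $T_f$. The symmetric tensor cancels between the two orientations of a fermion loop. Two of the three legs lie on the same line, and
\begin{equation}
f^{abc}T^bT^c=\tfrac i2C_AT^a
\label{fTT}
\end{equation}
reduces the factor to $m=2$.

For $m=4$, the network is $f^{abe}f^{cde}$. Reordering its legs only produces factors with $m=3$. If $a$ and $b$, or $c$ and $d$, lie on the same line, Eq.~(\ref{fTT}) applies. The only remaining factor is $f^{abe}f^{cde}T_1^aT_1^cT_2^bT_2^d$. Eliminating $T_3$ from Eq.~(\ref{H}) shows that it equals $-H$ plus a multiple of $C_A^2z$.

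For a product group, generators of different factors commute. Each block then belongs to one factor, except that the Casimir inside $U_f$ can belong to another. The argument is unchanged if a line is a scalar.

The invariant $H$ vanishes if any line is neutral. For three triplets of $\SU(3)$, use $\{T^a,T^c\}=\frac13\delta^{ac}+d^{acx}T^x$ and $f^{abe}f^{cde}d^{acx}=\frac32d^{bdx}$. On the singlet, $d^{abc}T_1^aT_2^bT_3^c=10/9$. Hence
\begin{equation}
H=\tfrac12T_2\cdot T_3+\tfrac34d^{abc}T_1^aT_2^bT_3^c=-\tfrac13+\tfrac56=\tfrac12 .
\end{equation}

\section{\label{tri}The abelian $zuv$ term}

Take the gauge group ${\rm U}(1)^3$, with no closed loops. The three photons couple to the pairs $(12)$, $(13)$ and $(23)$, and have momenta $k$, $p$ and $q$. Line 3 is either the fermion of $B$ or the scalar of $Y$.

The couplings do not run, so the anomalous dimension is scheme independent. We work in four euclidean dimensions, with Landau-gauge propagators restricted to momenta between $m$ and $\Lambda$. This regulator respects the Ward identities. Let $V$ be the amputated vertex at zero external momenta. Each line couples to only two photons, so field renormalization has no $zuv$ term. We therefore need the $zuv$ term of $\partial\ln V/\partial\ln\Lambda$.

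\subsection{Line factors}

Represent four-vectors by quaternions. A transverse polarization $\varepsilon$ corresponds to a unit imaginary quaternion $e$, through $p\bar\varepsilon=|p|e$. The polarization sum runs over an orthonormal basis of $e$'s. Let a photon enter one line with $(p,\varepsilon)$ and the other with $(-p,-\varepsilon)$, which gives the same $e$. We remove a factor $1/|p|$ from each of its ends. An exchanged photon then has the measure $2a\int d\ln|p|\,\langle\cdots\rangle$, times $z$, $u$ or $v$. The brackets denote the angular average.

Line 1 or 2 with one photon gives $L=e$. With two photons, $(k,\varepsilon_k)$ and $(-p,-\varepsilon_p)$, the two orderings add up to
\begin{equation}
L=\frac{(k-p)(\bar k\,e_ke_p-\bar p\,e_pe_k)}{|k-p|^2}
=-e_k\cdot e_p+R_p\,(e_k\times e_p),\qquad
R_p=\frac{(k-p)(\bar k+\bar p)}{|k-p|^2}.
\label{L}
\end{equation}
The spin singlet gives $\Real(\bar L_2L_1)$. For one exchange this yields $2a\cdot3z=6za$, the correct one-loop result.

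On line 3 we may take half the spin trace. As in Sec.~\ref{yuk}, it vanishes if the line carries exactly one exchanged photon. For two photons, define
\begin{equation}
g=\hat p\,\hat q^{-1}=\cos\theta+w\sin\theta,\qquad
P=\frac{|p||q|}{|p-q|^2},\qquad \Phi=\frac{p^2+q^2}{|p-q|^2},
\end{equation}
where $w$ is a unit imaginary quaternion. Then
\[
\varepsilon_p\cdot\varepsilon_q=\cos\theta\,e_p\cdot e_q-\sin\theta\,w\cdot(e_p\times e_q).
\]
A scalar gives only the seagull term, $2P\,\varepsilon_p\cdot\varepsilon_q$. For the fermion, squaring the Dirac operator adds the magnetic coupling $\bar p\varepsilon=-|p|\hat p^{-1}e\hat p$. Thus
\begin{equation}
L_3=2P\,\varepsilon_p\cdot\varepsilon_q-\eta\,\Phi\;e_p\cdot(ge_qg^{-1}),
\end{equation}
with $\eta=1$ for the fermion and $\eta=0$ for the scalar. As a bilinear form in $e_p$ and $e_q$, this has trace $t$ and antisymmetric part $\rho\,w\cdot(e_p\times e_q)$, where
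\begin{equation}
t=6P\cos\theta-\eta\Phi(1+2\cos2\theta),\qquad
\rho=-2P\sin\theta+\eta\Phi\sin2\theta .
\end{equation}

We expand in the four-dimensional Gegenbauer polynomials $\chi_j=\sin[(j+1)\theta]/\sin\theta$, a standard technique \cite{CKT}. Put $\tau=\ln(|p|/|q|)$, $r=e^{-|\tau|}$ and $\varphi_j=r^j+r^{j+2}$, with $\varphi_{-1}=0$. Then $P=\sum r^{j+1}\chi_j$ and $\Phi=\sum\varphi_j\chi_j$. We also use $2\sin\theta\,\chi_j'=j\chi_{j+1}-(j+2)\chi_{j-1}$. The projections $t_j=\langle t\chi_j\rangle$ and $\rho_j=\langle\rho\chi_j'\rangle$ are $t_0=3r^2-\eta\varphi_2$, $\rho_0=0$, and, for $j\ge1$,
\begin{align}
t_j&=3\varphi_j-\eta(\varphi_{j-2}+\varphi_j+\varphi_{j+2}),\nonumber\\
\rho_j&=(j+2)r^j-jr^{j+2}+\tfrac12\eta\big[j\varphi_{j+2}-2\varphi_j-(j+2)\varphi_{j-2}\big].
\label{tj}
\end{align}

\subsection{Graphs with one or two exchanged photons}

Exchanging $p$ and $q$ contributes $Xuv\,a^2$, where
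\begin{equation}
X=4\int d\tau\,t_0=12-6\eta .
\end{equation}
Next consider a line with one exchanged photon and one photon loop. The vertex and self-energy are finite in Landau gauge. They multiply the line by a constant, $1+\kappa a$ for unit charge.

The two-loop field renormalization adds $\frac32a^2\sum_iC_i^2$ to $\gamma_B$ \cite{CZ}. The two-loop coefficients are therefore $c_1=6\kappa+3$ and $c_2=X+3$. The first gives $\kappa=-2$. The second gives $c_2=9$, which checks Eq.~(\ref{first}).

At order $zuv$, the photons $p$ and $q$ must be both exchanged or both loops. This leaves three contributions:
\begin{itemize}
\item $k$ is exchanged, with loops on lines 1 and 2. This gives $6\kappa^2$.
\item $p$ and $q$ are exchanged, with a $k$ loop on line 1 or 2. This gives $2\kappa X$.
\item All three are exchanged. In $\ln V$ we subtract the product of the $k$ exchange and the $(p,q)$ exchange. We call the result $8J$.
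\end{itemize}
The coefficient of $zuv\,a^3$ is thus
\begin{equation}
24-4X+8J .
\label{total}
\end{equation}

\subsection{Three exchanged photons}

Summing over $e_k$ with Eq.~(\ref{L}) gives
\[
\sum_{e_k}\Real(\bar L_2L_1)=e_p\cdot e_q\,\big(1+2\Real\bar R_qR_p\big)
+(e_p\times e_q)\cdot\Imag\big(\bar R_qR_p+R_q-R_p\big).
\]
The average of $R_p$ over $\hat k$ is real, so the terms linear in $R$ drop out. Contracting with $L_3$ and subtracting $3t$, we obtain
\begin{equation}
J=2\int d\tau\int d\ln|k|\,\Big\langle t\,\big(\Real\bar R_qR_p-1\big)+\rho\,w\cdot\Imag\bar R_qR_p\Big\rangle .
\end{equation}

Let $h=\hat k\hat p^{-1}$ and $\sigma=\ln(|k|/|p|)$. The geometric series for $R_p$ is
\[
R_p=\pm\Big(1+2\sum_{l\ge1}e^{-l|\sigma|}h^{\pm l}\Big),\qquad \pm={\rm sgn}\,\sigma .
\]
Define $\nabla f(h)=\sum_ee\,\partial_\xi f(e^{\xi e}h)|_{\xi=0}$. It obeys $\nabla\chi_j(g)=w\chi_j'(\theta)$ and $\nabla^2\chi_j=[j(j+2)-2\nabla]\chi_j$. Since $2h^{\pm l}=(1\mp\nabla/l)(\chi_l-\chi_{l-2})$,
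\begin{equation}
R_p=-\sum_{j\ge0}(\partial_\sigma+\nabla)\,b_j(\sigma)\chi_j(h),\qquad
b_j=\frac{e^{-j|\sigma|}}j-\frac{e^{-(j+2)|\sigma|}}{j+2}.
\end{equation}
For $j=0$ only $-b_0'={\rm sgn}\,\sigma\,(1-e^{-2|\sigma|})$ appears. For $R_q$, the argument $h$ is replaced by $hg$.

Integrate $\nabla$ by parts and use $\langle\chi_j(hg)\chi_l(h)\rangle=\delta_{jl}\chi_j(g)/n$, where $n=j+1$. This gives
\begin{equation}
\int d\ln|k|\,\big(\langle\bar R_qR_p\rangle-1\big)
=\sum_j\frac1n\big[G_j(\tau)\chi_j(\theta)+2wK_j(\tau)\chi_j'(\theta)\big].
\end{equation}
Here $G_0=-2|\tau|-(\frac32+|\tau|)e^{-2|\tau|}$. For $j\ge1$, the Fourier transforms are
\begin{equation}
\hat K_j=\Big[\frac2{\nu^2+j^2}-\frac2{\nu^2+(j+2)^2}\Big]^2,\qquad
\hat G_j=\big[\nu^2+j(j+2)\big]\hat K_j .
\end{equation}
Therefore
\begin{equation}
J=\sum_jJ_j,\qquad J_j=\frac2n\int d\tau\,\big(G_jt_j+2K_j\rho_j\big).
\end{equation}
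These integrals converge. Partial fractions in $\nu^2$ give, for $j\ge1$,
\begin{align}
\int d\tau\,K_j\,r^\lambda&=4\Big[F_j+F_{j+2}-\frac D{2n}\Big],&
F_l&=\frac{2l+\lambda}{2l^3(l+\lambda)^2},\nonumber\\
\int d\tau\,G_j\,r^\lambda&=4\Big[2jF_j-2(j+2)F_{j+2}+\frac Dn\Big],&
D&=\frac1{j(j+\lambda)}-\frac1{(j+2)(j+2+\lambda)} .
\end{align}
It remains to insert Eq.~(\ref{tj}). Write
\[
\Delta_lf=f(n-l)-f(n+l),\qquad \Sigma_lf=f(n-l)+f(n+l)-2f(n).
\]

For the scalar, $J_0=-45/4$, and for $j\ge1$,
\begin{equation}
J_j=12\,\Delta_1n^{-4}+12\,\Sigma_1n^{-3}.
\end{equation}
The sum over $j\ge1$ telescopes to $\frac{51}4+\frac{21}2$. Hence $J=12$.

For the fermion, $J_0=-53/9$ and $J_1=3239/288$, and for $j\ge2$,
\begin{equation}
J_j=9\,\Sigma_1n^{-3}+\frac{13}2\Delta_1n^{-2}-\frac52\Delta_2n^{-2}
+\frac14\Sigma_2n^{-1}-4\,\Sigma_1n^{-1}.
\end{equation}
The sum over $j\ge2$ telescopes to
\[
\frac{19}{24}+\frac{169}{72}-\frac{1025}{288}+\frac{11}{48}-\frac23=-\frac{247}{288}.
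\]
Hence $J=9/2$.

Equation~(\ref{total}) now gives $24-48+96=72$ for the Yukawa operator, and $24-24+36=36$ for $B$.

\section{\label{same}Three fermions of the same chirality}

At two loops, App.~\ref{color} leaves two kinds of terms. The first depend on a single pair invariant $x_{ij}=-T_i\cdot T_j$. They are $\gamma_m(x_{ij})$ if the pair has spin 0. If it has spin 1 they are the tensor anomalous dimension \cite{BG},
\begin{equation}
\gamma_T(x)=-2xa+\Big(19x^2-\frac{257}9C_Ax+\frac{52}9T_fx\Big)a^2 .
\end{equation}
The one-loop kernel is thus $-2ax_{ij}\,\vec\sigma_i\cdot\vec\sigma_j$.

The second kind, $x_{ij}x_{ik}$, can be calculated as in App.~\ref{tri}. Suppose both photons are exchanged. The angular average of $R_p$ is ${\rm sgn}\,\sigma\,(1-e^{-2|\sigma|})$. Its first term is the iteration of the one-loop kernel. The second is odd in $\sigma$ and integrates to zero. What remains is the field renormalization and the factor $\kappa=-2$, which give
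\begin{equation}
a^2x_{ij}x_{ik}\big(3+4\,\vec\sigma_i\cdot\vec\sigma_j+4\,\vec\sigma_i\cdot\vec\sigma_k\big)
\end{equation}
for each choice of the common line $i$.

For the hyperbaryons of Ref.~\cite{DS}, $C_1=C_2$, so $u=v$ and the spin of the pair $(12)$ is conserved. At total spin $\frac12$, $\langle\vec\sigma_1\cdot\vec\sigma_3\rangle$ is $0$ for pair spin 0 and $-2$ for pair spin 1. Through $O(a^2)$,
\begin{align}
\gamma(P\otimes P)&=\gamma_m(z)+\tfrac12\gamma_m(u)+\tfrac32\gamma_T(u)+3u(u-6z)a^2,\\
\gamma(\sigma_{\mu\nu}\otimes\sigma_{\mu\nu})&=\gamma_T(z)+\tfrac32\gamma_m(u)+\tfrac12\gamma_T(u)-u(2z+13u)a^2 .
\end{align}
The one-loop terms reproduce Ref.~\cite{DS}. For $\SU(3)$ triplets at $b_1=0$, both expressions give $\gamma_2=12$, in agreement with Ref.~\cite{KM}.

\end{document}
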